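\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd,geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\tI}{\widetilde I^{\mathrm{eff}}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
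\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[3d mirror symmetry for toric stacks in all genera]{3d mirror symmetry for toric stacks: arbitrary charges and all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruan, Wen and Zhou proved 3d $\cN=2$ mirror symmetry for the $K$-theoretic $I$-functions of Gale dual toric stacks with totally unimodular charge matrices. We remove the unimodularity hypothesis. The mirror map then exchanges twisted sectors with characters of isotropy groups, and the components of the $I$-function form a basis of solutions of its $q$-difference equations. We also prove mirror symmetry in every genus, as a duality of complexes over a family of smooth pointed curves. This duality applies to every invariant locally closed substack. In particular, it identifies the mirror of a single GIT quotient with the Stanley--Reisner substack of its fan.
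\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum $K$-theory of a GIT quotient is expected to come from a 3d $\cN=2$ gauge theory, whose Chern--Simons terms correspond to the level structures of Ruan--Zhang \cite{RZ}. For abelian gauge groups, physics predicts a mirror symmetry of such theories \cite{DT,AHKT}. Its input is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow \bZ^k\overset{\iota}{\longrightarrow}\bZ^n\overset{\beta}{\longrightarrow}\bZ^d\longrightarrow 0 .
\end{equation}
Let $\fX=[\bC^n/(\bC^*)^k]$ and $\fX^!=[\bC^n/(\bC^*)^d]$ be the toric stacks with charge matrices $\iota$ and $\beta^T$.

\medskip
\noindent{\bf 3d Toric Mirror Conjecture} (see \cite[\S1]{RWZ}){\bf.} \emph{The theories of $\fX$ and $\fX^!$, both taken at the effective level, are equivalent under an exchange of K\"ahler and equivariant parameters.}
\medskip

Ruan--Wen--Zhou \cite[Theorem 4.5]{RWZ} proved this for $I$-functions, under their standing assumption that every maximal minor of $\iota$ is $0$ or $\pm1$. Their idea was to collect the fixed points of all GIT chambers into one $I$-function of the stack. The assumption excludes every nontrivial orbifold point, and so already excludes $\bP(2,1)$. Their theorem also leaves open what happens in higher genus, and what the mirror of one GIT quotient is. We treat all three questions.

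For general $\iota$, a fixed point $\bp$ of $\fX$ is the classifying stack of a finite abelian group $G_\bp$. The modified $I$-function $\tI(\fX)$ has one component for each fixed point $\bp$, each twisted sector $\gamma\in G_\bp$ and each character $\chi\in\widehat G_\bp$ (Definition \ref{def-I}). The isotropy group of the mirror fixed point is $\widehat G_\bp$.

\begin{Theorem}[Theorem \ref{main-I}]\label{intro-I}
Let \eqref{seq} be any exact sequence.
\begin{enumerate}[1)]
\item $\tI(\fX)$ satisfies explicit $q$-difference equations in the K\"ahler parameters $z_i$ and the equivariant parameters $a_i$. These equations and its leading terms determine it.
\item Let $\tau$ exchange K\"ahler and equivariant parameters, invert $q$, and exchange twisted sectors with characters. Then
\[
\tau\big(\tI(\fX^!)\big)=e^{\sum_{i}\frac{\ln z_i\ln a_i}{\ln q}}\cdot\tI(\fX).
\]
\item For every $q$ with $0<|q|<1$, the series $\tI(\fX)$ converges. Its $\det(\iota^T\iota)$ components give a basis of all meromorphic solutions of the $q$-difference equations.
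\end{enumerate}
\end{Theorem}

For totally unimodular $\iota$, parts 1) and 2) are the theorem of \cite{RWZ}. Part 3) shows that the fixed points of all chambers are needed to obtain every solution, and that they suffice.

Now let $\Sigma\to B$ be a family of smooth pointed curves of genus $g$, with Hodge line bundle $\lambda$. The parameters $a_i,z_i$ become line bundles $A_i,Z_i$ on $\Sigma$. An invariant locally closed substack $\fX_S\subset\fX$ is described by the family $S$ of supports of its points. Taking complements gives a family $S^!$. Let $\cH_S^{D,D^!}(\fX;A,Z)$ be the cohomology of the virtual structure sheaf, twisted by the effective level, on the stack of maps from $\Sigma$ to $\fX$, with supports in the maps that land generically in $\fX_S$. The index $D$ records the degree and $D^!$ the equivariant weight (Definition \ref{def-H}).

\begin{Theorem}[Theorem \ref{main-g}]\label{intro-g}
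For every exact sequence \eqref{seq}, every genus and every $S$, there is an isomorphism of perfect complexes on $B$
\[
\cH_S^{D,D^!}(\fX;A,Z)^\vee\cong\cH_{S^!}^{D^!,D}(\fX^!;Z,A)\otimes\langle A,Z\rangle\otimes\lambda^{n}\,\big[\,|D|+|D^!|+n(1-g)\,\big].
\]
Here $\langle A,Z\rangle=\bigotimes_i\langle A_i,Z_i\rangle$ is the Deligne pairing and $|D|=\sum_iD_i$.
\end{Theorem}

This matches individual cohomology groups, and hence also $K$-theoretic invariants. Dualization plays the role of $q\mapsto q^{-1}$, and $\langle A,Z\rangle$ that of the exponential factor. The whole stack $\fX$ is mirror to the whole stack $\fX^!$, and a fixed point to a fixed point. A GIT quotient $X_\theta$, which is open in $\fX$, is mirror to a \emph{closed} substack of $\fX^!$, cut out by the Stanley--Reisner ideal of the fan of $X_\theta$. This accounts for the failure of chamber-by-chamber matching noted in \cite{RWZ}. Descendent insertions and other levels are covered in Remarks \ref{descendents} and \ref{levels}. Nodal curves are not treated.

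\begin{Remark}
Several ideas used here come from earlier work. The $q$-binomial expansion behind Theorem \ref{intro-I} 2) is used for $\bP^N$ in \cite[\S4.1]{RWZ}; see \cite{SZ} for the hypertoric analogue. Orbifold $I$-functions are developed in \cite{CCK,Zh}. Counting an orbifold vacuum with multiplicity $|G_\bp|^2$ is familiar in physics \cite{IS}, and the matching of orbifold orders under Gale duality appears in \cite{BCDN}. Ranks of $q$-difference systems of this type were studied by Aomoto \cite{Ao} and Sabbah \cite{Sa}, and we claim no novelty for the number $\det(\iota^T\iota)$ itself. Our upper bound for the rank adapts \cite{CE,PS}.

Kapustin--Strassler \cite{KS} proposed that abelian mirror symmetry is a Fourier transform, applied one field at a time. We realize this by the Fourier--Mukai transform on Picard schemes. The closest predecessor of Theorem \ref{intro-g} known to us is due to Bullimore--Ferrari \cite[\S5]{BF}. They matched spaces of ground states on a fixed curve for two basic mirror pairs, one of which is the case $n=1$ with $\fX_S$ a fixed point.
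\end{Remark}

Section \ref{sec-2} contains the combinatorics of mirror pairs, and Section \ref{sec-3} computes the $I$-function. Theorem \ref{intro-I} is proved in Section \ref{sec-4}. Theorem \ref{intro-g} is proved in Section \ref{sec-5}, independently of Sections \ref{sec-3} and \ref{sec-4}.

\section{Toric stacks, fixed points and invariant substacks}\label{sec-2}

Write $[n]=\{1,\dots,n\}$ and $\bN=\bZ_{\geq0}$. The lattices $L=\ker\beta$ and $L^!=\ker\iota^T$ are orthogonal complements of each other in $\bZ^n$. Let $\iota_i$ be the $i$-th row of $\iota$, and $\beta_i$ the $i$-th column of $\beta$. By exactness, $\sK=(\bC^*)^k$ is a subtorus of $\sT=(\bC^*)^n$. Objects attached to $\fX^!$ carry a superscript $!$. The \emph{support} of a point of $\bC^n$ is the set of indices of its nonzero coordinates.

\subsection{Isotropy groups}

A \emph{fixed point} of $\fX$ is a $k$-subset $\bp\subset[n]$ such that the square matrix $\iota_\bp=(\iota_j)_{j\in\bp}$ is nonsingular. The points with support $\bp$ form a substack $BG_\bp$, where
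\[
G_\bp=\{t\in\sK\subset\sT\mid t_j=1\text{ for }j\in\bp\},\qquad |G_\bp|=|\det\iota_\bp| .
\]
Put $\bp^!=[n]\setminus\bp$, and define a rational matrix $C$ by $\iota_i=\sum_{j\in\bp}C_{ij}\iota_j$ for $i\notin\bp$. In $\bC^\bp\oplus\bC^{\bp^!}$ we have
\[
L\otimes\bC=\{(m,Cm)\},\qquad L^!\otimes\bC=\{(-C^Tl,l)\}.
\]
So $\bp^!$ is a fixed point of $\fX^!$, with $C^!=-C^T$. For $m\in\bZ^\bp$ and $l\in\bZ^{\bp^!}$, define $\gamma^m\in G_\bp$ and $\chi^l\in\widehat G_\bp$ by
\[
\gamma^m=\exp\big(2\pi\sqrt{-1}\,(m,Cm)\big),\qquad\chi^l(t)=\prod_{i\notin\bp}t_i^{l_i}.
\]
We write $\gamma_j$ and $\chi_i$ when $m$ and $l$ are the standard basis vectors $e_j$ and $e_i$.

\begin{Lemma}\label{groups}
There are isomorphisms
\[
G_{\bp^!}\cong\widehat G_\bp,\quad(\gamma^!)^l\mapsto\chi^l,\qquad\qquad\widehat G_{\bp^!}\cong G_\bp,\quad(\chi^!)^m\mapsto\gamma^m .
\]
Moreover, $\sum_\bp|G_\bp|^2=\det(\iota^T\iota)=\det(\beta\beta^T)$.
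\end{Lemma}

\begin{proof}
Since $\sK=\exp(L\otimes\bC)$, the map $m\mapsto\gamma^m$ is onto $G_\bp$. Its kernel consists of the $m$ with $Cm$ integral. The map $l\mapsto\chi^l$ is onto $\widehat G_\bp$, because $G_\bp\subset(\bC^*)^{\bp^!}$. As $\chi^l(\gamma^m)=\exp(2\pi\sqrt{-1}\,l\cdot Cm)$, its kernel consists of the $l$ with $C^Tl$ integral. Replacing $C$ by $-C^T$ exchanges the two kernels, which gives the isomorphisms. The last claim now follows from the Cauchy--Binet formula.
\end{proof}

\subsection{Invariant substacks and their mirrors}

A family $S$ of subsets of $[n]$ is \emph{convex} if $I\subset J\subset I'$ and $I,I'\in S$ imply $J\in S$. Equivalently, $S=S_1\setminus S_2$, where $S_2\subset S_1$ are closed under taking subsets. The points with support in $S$ then form a locally closed substack $\fX_S$. Every reduced $\sT$-invariant locally closed substack is of this form.

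\begin{Definition}
The \emph{mirror} of $\fX_S$ is $\fX^!_{S^!}$, where $S^!=\{[n]\setminus I\mid I\in S\}$.
\end{Definition}

\begin{Example}\label{chamber}
The mirror of $\fX$ is $\fX^!$, and the mirror of $\bp$ is $\bp^!$. For a generic stability condition $\theta$, the GIT quotient $X_\theta$ is $\fX_S$, where $S$ consists of the sets containing some fixed point $\bp\in X_\theta$. So $S^!$ consists of the subsets of these $\bp^!$, which index the cones of the fan of $X_\theta$. The mirror of $X_\theta$ is therefore the Stanley--Reisner substack
\[
\Big[\bigcup_{\bp\in X_\theta}\bC^{\bp^!}\Big/(\bC^*)^d\Big]\subset\fX^! .
\]
\end{Example}

\section{$K$-theoretic $I$-function with twisted sectors}\label{sec-3}

We use the redundant K\"ahler parameters $z_i$ and equivariant parameters $a_i$ of \cite{RWZ}. Fractional powers are defined through $\ln z_i$, $\ln a_i$ and $\ln q$. Let $N$ be a common denominator of the matrices $C$ of all fixed points. We write $(u;q)_r=\prod_{s=0}^{r-1}(1-q^su)$ and $(u)_\infty=(u;q)_\infty$. A vector subscript means the product over its entries.

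\subsection{Orbifold quasimaps to fixed points}

The inertia stack of $BG_\bp$ has one component, called a sector, for each $\gamma\in G_\bp$. We identify its complexified $K$-group with the group algebra $\bC[G_\bp\times\widehat G_\bp]$, so that $\gamma\chi$ stands for the line bundle $\chi$ on the sector $\gamma$. Put
\[
x_j=z_j\prod_{i\notin\bp}z_i^{C_{ij}}\quad(j\in\bp),\qquad y_i=a_i\prod_{j\in\bp}a_j^{-C_{ij}}\quad(i\notin\bp).
\]
The equivariant line bundles $U_1,\dots,U_n$ given by the coordinates of $\bC^n$ restrict to $U_j|_\bp=1$ for $j\in\bp$, and to $U_i|_\bp=y_i\chi_i$ for $i\notin\bp$.

Following \cite{CCK,Zh}, the $I$-function counts quasimaps from $\bP^1$ with an orbifold point at $\infty$ which is not a base point. The torus-fixed quasimaps to $\bp$ are indexed by the vanishing orders $m\in\bN^\bp$ at $0$ of their nonzero sections. The degree of such a quasimap is $D=(m,Cm)$, so that $z^D=x^m$. We label sectors so that it evaluates at $\infty$ to the sector $\gamma^m$. With $\{D_i\}$ the fractional part of $D_i$,
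\[
H^\bullet(U_i)=U_i|_\bp\cdot\Big(\sum_{r\geq0}q^{-\{D_i\}-r}-\sum_{r\geq1}q^{-D_i-r}\Big),\qquad T^{\vir}=\sum_{i=1}^nH^\bullet(U_i)-k .
\]

\subsection{The modified $I$-function at the effective level}

The effective level inserts the inverse determinant of $\sum_iH^\bullet(U_i)$, which we take with the sign $(-1)^{\rk T^\vir}$. For each weight $w$ of $T^\vir$, this changes the localization factor $(1-w^{-1})^{-1}$ into $(1-w)^{-1}$. The contribution of $\bp$ is thus
\[
\sum_{m\in\bN^\bp}\frac{x^m\gamma^m}{(q^{-1};q^{-1})_m}\prod_{i\notin\bp}\frac{(q^{1-\{D_i\}}y_i\chi_i)_\infty}{(q^{-D_i}y_i\chi_i)_\infty}.
\]
The numerators in the product depend only on the sector $\gamma^m$. Their reciprocals form its $q$-Gamma class. As in \cite{RWZ}, we multiply by this class and by an exponential prefactor.

\begin{Definition}\label{def-I}
The \emph{modified $I$-function} is $\tI(\fX)=\bigoplus_\bp\tI(\bp)$, where
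\begin{equation}\label{I}
\tI(\bp)=\Theta_\bp\sum_{m\in\bN^\bp}\frac{x^m\gamma^m}{(q^{-1};q^{-1})_m\prod_{i\notin\bp}(q^{-(Cm)_i}y_i\chi_i)_\infty},\qquad\Theta_\bp=e^{-\sum_{i\notin\bp}\frac{\ln z_i\ln y_i}{\ln q}} .
\end{equation}
\end{Definition}

For totally unimodular $\iota$, this is exactly the series of \cite[\S4.2]{RWZ}, because $(u)_\infty(q^{-1}u;q^{-1})_r=(q^{-r}u)_\infty$.

Euler's identity $1/(u)_\infty=\sum_{l\geq0}u^l/(q;q)_l$ expands \eqref{I} as
\begin{equation}\label{double}
\tI(\bp)=\sum_{m\in\bN^\bp,\ l\in\bN^{\bp^!}}\frac{t_{m,l}}{(q^{-1};q^{-1})_m\,(q;q)_l},\qquad t_{m,l}=\Theta_\bp\,q^{-l\cdot Cm}x^my^l\gamma^m\chi^l .
\end{equation}
This is an element of $\Theta_\bp\cdot R_\bp\llbracket x,y\rrbracket$, where $R_\bp=\bC(q^{1/N})[G_\bp\times\widehat G_\bp]$.

\section{3d $\cN=2$ mirror symmetry for $I$-functions}\label{sec-4}

Consider the $q$-difference operators
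\[
\su_i=q^{-z_i\partial_{z_i}},\qquad\sv_i=z_i\,q^{a_i\partial_{a_i}}\qquad(1\leq i\leq n).
\]
On $R_\bp$-valued series, we let $\su_i$ also multiply by $\chi_i$ for $i\notin\bp$, and we let $\sv_j$ also multiply by $\gamma_j$ for $j\in\bp$. In both the scalar and the $R_\bp$-valued case, $\sv_i\su_i=q\su_i\sv_i$, and all other pairs commute. Our basic system is
\begin{equation}\label{system}
(\su_i+\sv_i)f=f\quad(1\leq i\leq n),\qquad\sv^\mu f=z^\mu f\quad(\mu\in L),\qquad\su^\nu f=a^\nu f\quad(\nu\in L^!).
\end{equation}

\begin{Definition}
The \emph{mirror map} acts on the coefficients and variables of formal series by
\[
\tau(z_i^!)=a_i,\quad\tau(a_i^!)=z_i,\quad\tau(\ln q)=-\ln q,\quad\tau((\gamma^!)^l)=\chi^l,\quad\tau((\chi^!)^m)=\gamma^m .
\]
It is well defined by Lemma \ref{groups}. We put $\Omega=e^{\sum_{i=1}^n\ln z_i\ln a_i/\ln q}$.
\end{Definition}

For $h\in G_\bp$ and $\psi\in\widehat G_\bp$, choose logarithms of the roots of unity $\chi_i(h)$ and $\psi(\gamma_j)$. The \emph{scalar components} of $\tI(\fX)$ are
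\begin{equation}\label{scalar}
f_{\bp,h,\psi}=\exp\Big(\frac{\sum_{j\in\bp}\ln a_j\ln\psi(\gamma_j)-\sum_{i\notin\bp}\ln z_i\ln\chi_i(h)}{\ln q}\Big)\cdot\tI(\bp)\Big|_{\chi\mapsto\chi(h),\ \gamma\mapsto\psi(\gamma)} .
\end{equation}
For an integer $r$, write $r^\pm=\max(\pm r,0)$.

\begin{Theorem}\label{main-I}
Let \eqref{seq} be any exact sequence.
\begin{enumerate}[1)]
\item $\tI(\bp)$ is the unique solution of \eqref{system} in $\Theta_\bp\cdot R_\bp\llbracket x,y\rrbracket$ with leading term $\Theta_\bp$. For all $\mu\in L$ and $\nu\in L^!$, it satisfies the K\"ahler and equivariant equations
\begin{align}
\Big[\prod_i(\su_i;q)_{\mu_i^+}-z^\mu\prod_i(\su_i;q)_{\mu_i^-}\Big]f&=0,\label{kahler}\\
\Big[\prod_i(\sv_i;q^{-1})_{\nu_i^+}-a^\nu\prod_i(\sv_i;q^{-1})_{\nu_i^-}\Big]f&=0.\label{equiv}
\end{align}
A solution $\Theta_\bp\sum_{m\in\bN^\bp}c_m(y)x^m\gamma^m$ of \eqref{kahler} alone is determined by one coefficient $c_m$ for each value of $\gamma^m$.
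\item The map $\Omega^{-1}\tau$ intertwines $\su_i^!$ with $\sv_i$, and $\sv_i^!$ with $\su_i$. Hence it exchanges \eqref{kahler} and \eqref{equiv}. Moreover,
\[
\tau\big(\tI(\fX^!)\big)=\Omega\cdot\tI(\fX).
\]
\item Fix $q$ with $0<|q|<1$. Then \eqref{I} converges to a meromorphic function of $(\ln z,\ln a)\in\bC^{2n}$. The $\det(\iota^T\iota)$ functions $f_{\bp,h,\psi}$ form a basis of the space of scalar meromorphic solutions of \eqref{system}, over the field of meromorphic functions invariant under all $q$-shifts.
\end{enumerate}
\end{Theorem}

When all $\mu_i,\nu_i\in\{0,\pm1\}$, equation \eqref{kahler} and the conjugate of \eqref{equiv} by $\Omega$ are those of \cite{RWZ}, up to monomial factors. The statement of \cite[Theorem 4.5]{RWZ} prints $\Omega$ on the other side of the mirror identity. The placement above is the one obtained at the end of its proof.

\subsection{Special case: $\bP(2,1)$}

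Take $\iota=(2,1)^T$ and $\beta=(1,-2)$. The fixed point $\bp=\{1\}$ has $G_\bp\cong\bZ/2$ and $C=\frac12$, so
\[
\tI(\bp)=\Theta_\bp\sum_{m,l\geq0}\frac{q^{-lm/2}\,(z_1z_2^{1/2})^m\,(a_2a_1^{-1/2})^l}{(q^{-1};q^{-1})_m\,(q;q)_l}\,\gamma^m\chi^l .
\]
The parity of $m$ gives the sector and the parity of $l$ gives the character. The mirror fixed point is the origin of $[\bC/\pm1]$, where the two parities have the opposite roles. Thus the terms with $m$ even and $l$ odd are untwisted for $\fX$ but twisted for $\fX^!$, and twisted sectors cannot be left out. Together with the fixed point $\{2\}$, there are $4+1=\iota^T\iota$ components.

\subsection{Difference equations and the mirror identity}

\begin{proof}[Proof of Theorem \ref{main-I} 1)]
Define $t_{m,l}$ by \eqref{double} for all integer vectors $m,l$. For $i\notin\bp$ and $j\in\bp$, the shifts $q^{-z_i\partial_{z_i}}$, $q^{-z_j\partial_{z_j}}$, $q^{a_i\partial_{a_i}}$, $q^{a_j\partial_{a_j}}$ multiply $\Theta_\bp$ by $y_i$, $1$, $z_i^{-1}$, $x_j/z_j$ respectively. It follows that
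\begin{equation}\label{action}
\su_it_{m,l}=t_{m,l+e_i},\quad\sv_it_{m,l}=q^{l_i}t_{m,l},\quad\su_jt_{m,l}=q^{-m_j}t_{m,l},\quad\sv_jt_{m,l}=t_{m+e_j,l}.
\end{equation}
For $f=\sum_{m,l\geq0}c_{m,l}t_{m,l}$, the first $n$ equations of \eqref{system} therefore read
\[
(1-q^{l_i})c_{m,l}=c_{m,l-e_i},\qquad(1-q^{-m_j})c_{m,l}=c_{m-e_j,l}.
\]
Their unique solution with $c_{0,0}=1$ is \eqref{double}.

If $\mu=(m',Cm')\in L$, then $\gamma^{m'}=1$, and so $\sv^\mu t_{m,l}=q^{l\cdot Cm'}t_{m+m',l}=z^\mu t_{m,l}$. If $\nu=(-C^Tl',l')\in L^!$, then $\chi^{l'}=1$, and so $\su^\nu t_{m,l}=q^{l'\cdot Cm}t_{m,l+l'}=a^\nu t_{m,l}$. This proves \eqref{system}.

By induction on $r$, the commutation rule gives $\sv_i^rf=(\su_i;q)_rf$ and $\su_i^rf=(\sv_i;q^{-1})_rf$ for any solution $f$. Substituting these into $\sv^{\mu^+}f=z^\mu\sv^{\mu^-}f$ and $\su^{\nu^+}f=a^\nu\su^{\nu^-}f$ gives \eqref{kahler} and \eqref{equiv}.

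Finally, let $m,m'\in\bN^\bp$ satisfy $\gamma^m=\gamma^{m'}$. Then $\mu=(m-m',C(m-m'))$ lies in $L$. The coefficient of $x^m$ in \eqref{kahler} expresses
\[
\prod_{j\in\bp}(q^{-m_j};q)_{\mu_j^+}\prod_{i\notin\bp}(q^{-(Cm)_i}y_i\chi_i;q)_{\mu_i^+}\cdot c_m
\]
as a known multiple of $c_{m'}$. The factor in front of $c_m$ is invertible in $R_\bp\llbracket y\rrbracket$, since $\mu_j^+\leq m_j$. So $c_{m'}$ determines $c_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-I} 2)]
From $C^!=-C^T$ we get $\tau(x_i^!)=y_i$ and $\tau(y_j^!)=x_j$. The identity
\[
\sum_{j\in\bp}\ln a_j\ln x_j+\sum_{i\notin\bp}\ln z_i\ln y_i=\sum_{i=1}^n\ln z_i\ln a_i
\]
gives $\tau(\Theta_{\bp^!})=\Omega\,\Theta_\bp$. Also $\tau(q^{-m\cdot C^!l})=q^{-l\cdot Cm}$. Hence $\tau(t^!_{l,m})=\Omega\,t_{m,l}$, and the intertwining property follows from \eqref{action}. Since $\tau$ sends $(q^{-1};q^{-1})_l(q;q)_m$ to $(q;q)_l(q^{-1};q^{-1})_m$, the expansions \eqref{double} at $\bp^!$ and at $\bp$ agree term by term.
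\end{proof}

\subsection{The space of all solutions}

Fix $q$ with $0<|q|<1$, and put $\Pi(u)=\prod_{r\geq0}(1+|q^ru|)$. Call $\ln a$ \emph{generic} if $y_i\chi_i(h)\notin q^{\bZ/N}$ for all $\bp$, $i\notin\bp$ and $h\in G_\bp$.

\begin{Lemma}\label{converge}
For $u_0\in\bC^*\setminus q^{\bZ/N}$, the ratios
\begin{equation}\label{bounds}
\frac{\Pi(u)}{|(u)_\infty|}\quad(u\in u_0q^{\bZ/N}),\qquad\frac{\Pi(q^{-m})}{|(q^{-1};q^{-1})_m|}\quad(m\in\bN)
\end{equation}
are bounded. The $f_{\bp,h,\psi}$ are meromorphic solutions of the scalar system \eqref{system}. For generic $\ln a$ they are entire in $\ln z$.
\end{Lemma}

\begin{proof}
The product $\prod_{r\in\bZ}(1+|q^ru|)/|1-q^ru|$ converges, is invariant under $u\mapsto qu$, and has all factors at least $1$. It bounds the first ratio, locally uniformly in $u_0$. The second ratio is at most $\Pi(1)\prod_{r\geq1}(1+|q|^r)/(1-|q|^r)$.

Since $\Pi\geq1$ and $1/(q^{-1};q^{-1})_m=O(|q|^{m(m+1)/2})$, the series \eqref{I} converges locally uniformly where $\ln a$ is generic. Near an excluded value $y_i^*$ of $y_i$, the $i$-th infinite product in each term has at most one vanishing factor, namely $1-y_i/y_i^*$. After multiplying by these factors, the same estimate applies. So the sum is meromorphic.

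The equations \eqref{system} hold for each coefficient of a power of $x$, and hence for the sum. The exponential in \eqref{scalar} turns the factors $\chi_i(h)$ and $\psi(\gamma_j)$ in the operators into the effect of plain shifts.
\end{proof}

The series at different fixed points are expansions in different cones, so their independence cannot be read off from leading terms. We separate them by difference operators of infinite order.

\begin{Lemma}\label{independent}
The $f_{\bp,h,\psi}$ are linearly independent over the shift-invariant meromorphic functions.
\end{Lemma}

\begin{proof}
Suppose there is a nontrivial relation. Fix a generic $\ln a$ at which its coefficients restrict to meromorphic functions of $\ln z$, not all zero. Up to a nonzero constant, $f_{\bp,h,\psi}=\sum_{\gamma\in G_\bp}\psi(\gamma)F_{\bp,h,\gamma}$, where
\[
F_{\bp,h,\gamma}=\sum_{m\in\bN^\bp,\ \gamma^m=\gamma}z^\sigma\prod_{s=1}^nw_s .
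\]
Here $\sigma_j=m_j$ and $w_j=1/(q^{-1};q^{-1})_{m_j}$ for $j\in\bp$. For $i\notin\bp$,
\[
\sigma_i=(Cm)_i-\frac{\ln y_i+\ln\chi_i(h)}{\ln q},\qquad w_i=\frac1{(q^{-\sigma_i})_\infty}.
\]
The character table of $G_\bp$ is invertible. So we obtain a relation $\sum c_{\bp,h,\gamma}F_{\bp,h,\gamma}=0$ whose coefficients are invariant under all $\su_s$, with some $c_{\bp_0,h_0,\gamma_0}\neq0$. Choose $m^0\in\bN^{\bp_0}$ with $\gamma^{m^0}=\gamma_0$, and define entire functions
\[
\varphi_s(u)=(u)_\infty\quad(s\notin\bp_0),\qquad\varphi_s(u)=\frac{(u)_\infty}{1-q^{m^0_s}u}\quad(s\in\bp_0).
\]
Their Taylor series $\sum_b\varphi_{sb}u^b$ satisfy $\sum_b|\varphi_{sb}u^b|\leq\Pi(u)$.

For each $F=F_{\bp,h,\gamma}$, let $F^{(r)}$ be obtained by replacing $w_s$ with $w_s\varphi_s(q^{-\sigma_s})$ for all $s\leq r$. If $s\notin\bp$, the old and new factors are bounded, by \eqref{bounds}. If $s\in\bp$, the old factor decays faster than any exponential in $m_s$, and the new one is nonzero for at most one value of $m_s$. So $F^{(r)}$ is entire in $\ln z$.

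We claim that $\sum c\,F^{(r)}=0$ for all $r$. We have $\su_rz^\sigma=q^{-\sigma_r}z^\sigma$, and $|w_r|\,\Pi(q^{-\sigma_r})$ is bounded by \eqref{bounds}. Hence
\[
F^{(r)}=\sum_{b\geq0}\varphi_{rb}\,\su_r^bF^{(r-1)},
\]
as an absolutely convergent double series, provided that $r\notin\bp$ or $|x_r|<1$. For $r\in\bp$, the monomial $x_r$ is $z_r$ times a function of the other variables. So these conditions hold for all $\bp$ at once on a nonempty open set. On that set, the relation for $r-1$ implies the relation for $r$. Analytic continuation proves the claim.

A term of $F^{(n)}_{\bp,h,\gamma}$ is nonzero only if every $j\in\bp$ lies in $\bp_0$ and has $m_j=m^0_j$. So the relation for $r=n$ is a nonzero constant times $\sum_hc_{\bp_0,h,\gamma_0}z^{\sigma(h)}=0$, where $\sigma(h)$ is the exponent attached to $(m^0,h)$. The $\chi_i$ separate the points of $G_{\bp_0}$, so the $z^{\sigma(h)}$ have distinct joint eigenvalues under the $\su_s$. Thus all $c_{\bp_0,h,\gamma_0}$ vanish, a contradiction.
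\end{proof}

For the upper bound, put $\delta_{i0}=0$, $\delta_{i1}=(\iota_i,0)$ and $\delta_{i2}=(0,\beta_i)$ in $\bZ^k\oplus\bZ^d=\bZ^n$.

\begin{Lemma}\label{rank}
Let $M$ be a vector space over $\bC(z,a)$ spanned by elements $[w]$, $w\in\bZ^n$. Suppose that for all $i$ and $w$,
\begin{equation}\label{three}
[w]=\kappa_{iw}\,a_i\,[w+\delta_{i1}]+\kappa'_{iw}\,z_i\,[w+\delta_{i2}],\qquad\kappa_{iw},\kappa'_{iw}\in\bC^* .
\end{equation}
Then $\dim M\leq\det(\iota^T\iota)$.
\end{Lemma}

\begin{proof}
Let $\Delta_i$ be the convex hull of $\delta_{i0},\delta_{i1},\delta_{i2}$. Let $\MV$ be the mixed volume of $\Delta_1,\dots,\Delta_n$, normalized so that the mixed volume of $n$ segments is the absolute value of their determinant. Mixed volume is monotone and multilinear, and $\Delta_i\subset[0,\delta_{i1}]+[0,\delta_{i2}]$. By Lemma \ref{groups},
\[
\MV\leq\sum_\bp|G_\bp|\,|G_{\bp^!}|=\det(\iota^T\iota).
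\]
It remains to show that $\dim M\leq\MV$.

Give $\bC(z,a)$ the monomial valuation with generic real values $\omega_{i1}=\val a_i$ and $\omega_{i2}=\val z_i$, and put $\omega_{i0}=0$. Lift $\delta_{ib}$ to height $\omega_{ib}$. Take also a large $n$-simplex $\Delta_0$, with generic heights at its vertices. The lower boundary of the sum of the lifted polytopes is the graph of a convex function $H$ on $\Delta=\Delta_0+\dots+\Delta_n$.

We use the standard description of this mixed subdivision \cite{HS}. A maximal cell, on which $H$ has slope $\xi$, is a sum $\sum_{i=0}^n\operatorname{conv}F_i$ with $\sum_i(|F_i|-1)=n$. Here $F_i$ consists of the points of the $i$-th configuration at which height minus $\xi$ is smallest. The \emph{mixed} cells are those with $|F_i|=2$ for all $i\geq1$. They are translates of lattice parallelepipeds, of total volume $\MV$. Translate $\Delta_0$ generically, so that no lattice point lies on the boundary of a cell. Then the mixed cells contain exactly $\MV$ lattice points.

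Let $w$ be any other lattice point of $\Delta$. Its cell has $F_i=\{\delta_{ib}\}$ for some $i\geq1$ and some $b$. For $b'\neq b$, put $\eta=\delta_{ib'}-\delta_{ib}$ and $\omega=\omega_{ib'}-\omega_{ib}$, so that $\omega>\xi(\eta)$. The $i$-th relation \eqref{three} at $w_0=w-\delta_{ib}$ expresses $[w]$ through the two elements $[w+\eta]$, with coefficients of valuation $\omega$.

Let $H_0$ be defined like $H$, but with $\Delta_i$ omitted. It is affine of slope $\xi$ near $w_0$, and $H(w)=H_0(w_0)+\omega_{ib}$. For small $\varepsilon>0$, write $w+\eta=(w_0+\varepsilon\eta)+(\delta_{ib}+(1-\varepsilon)\eta)$. This shows that $w+\eta\in\Delta$ and that
\[
H(w+\eta)\leq H(w)+\varepsilon\xi(\eta)+(1-\varepsilon)\omega<H(w)+\omega .
\]

Modulo the elements from mixed cells, the chosen relations therefore form a square system with matrix $1-R$, where $\val R_{ww'}>H(w')-H(w)$. The product of the entries of $R$ along any cycle has positive valuation, so $\det(1-R)\neq0$. Hence the $[w]$ with $w\in\Delta$ span a space of dimension at most $\MV$. As $\Delta_0$ grows, these spaces exhaust $M$.
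\end{proof}

\begin{proof}[Proof of Theorem \ref{main-I} 3)]
Put $\rho=\det(\iota^T\iota)$. By Lemmas \ref{groups}, \ref{converge} and \ref{independent}, it suffices to show that any $\rho+1$ solutions are dependent. Collect them in a vector $f$.

The operators $\bar\su_i=a_i^{-1}\su_i$ and $\bar\sv_i=z_i^{-1}\sv_i$ commute with each other, and with the $a_i$ and $z_i$, up to powers of $q$. By \eqref{system}, $\bar\su^\nu f=f=\bar\sv^\mu f$ for $\nu\in L^!$ and $\mu\in L$. So $\bar\su^\alpha\bar\sv^{\alpha'}f$ depends, up to a power of $q$, only on $w=(\iota^T\alpha,\beta\alpha')$. Every $w\in\bZ^n$ occurs, and we choose one representative $[w]$ for each. Applying $\bar\su^\alpha\bar\sv^{\alpha'}$ to $f=a_i\bar\su_if+z_i\bar\sv_if$ gives \eqref{three}. By Lemma \ref{rank}, the shifts of $f$ span a space of dimension at most $\rho$ over $\bC(z,a)$.

Thus some nonzero vector $c$ of meromorphic functions is orthogonal to all shifts of $f$. Choose $c$ with the fewest nonzero entries, and scale one entry to $1$. Any shift of $c$ is again orthogonal to all shifts of $f$, and its difference from $c$ has fewer nonzero entries. So $c$ is shift-invariant, and $c\cdot f=0$ is the required relation.
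\end{proof}

\begin{Remark}
The identity in part 2) must in general be read formally, as it is in \cite{RWZ}. For $0<|q|<1$, the double series \eqref{double} converges near $x=y=0$ exactly when all $C_{ij}\leq0$. In that case its coefficients are bounded. If $C_{ij}>0$, they grow faster than any exponential along $m=te_j$, $l=rte_i$, for a fixed integer $r>1/C_{ij}$.
\end{Remark}

\section{3d $\cN=2$ mirror symmetry in all genera}\label{sec-5}

Let $B$ be a smooth connected quasi-projective complex variety. Let $\pi:\Sigma\to B$ be a smooth projective family of connected curves of genus $g$, with a section $c$, and put $\lambda=\det H^0(\Sigma/B,\omega_\pi)$. All products are over $B$, all functors are derived, and evident pullbacks are suppressed. We write $R\Gamma(Y/B,-)$ for the pushforward from $Y$ to $B$.

The Deligne pairing \cite{De} of two line bundles on a family of curves is a line bundle on the base. It is symmetric, bimultiplicative, and compatible with base change. It satisfies
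\[
\langle M,\cO(\Delta)\rangle=\Nm_\Delta(M),\qquad\langle M,\pi^*Q\rangle=Q^{\deg M},
\]
for a relative effective divisor $\Delta$ and a line bundle $Q$ on the base. The pairing of two tuples is the tensor product of the pairings of their entries. Integer matrices act on tuples by tensor powers.

Let $\Pic^m$ be the relative Picard scheme in degree $m$, with universal bundle $\cL_m$ trivialized along $c$. Its relative canonical bundle is $\lambda$.

Fix $n$-tuples $A$ and $Z$ of line bundles on $\Sigma$. An \emph{$A$-twisted map} to $\fX$ consists of a $k$-tuple $P$ of line bundles on a fibre of $\pi$, together with sections $\phi_i$ of the entries of $U=A\otimes\iota P$. For trivial $A$ this is just a map to $\fX$. Its degree is $D=\deg U\in\deg A+L$.

Fix $D$. The tuples $P$ trivialized along $c$ are parametrized by a product $Y$ of $k$ Picard schemes. Write $R\pi_*U_i=[E_i^0\to E_i^1]$ with vector bundles on $Y$, and let $W$ be the total space of $\bigoplus_iE_i^0$. The stack of twisted maps of degree $D$ is the quotient by $\sK$ of the zero locus of the tautological section of $\bigoplus_iE_i^1$ on $W$. Its virtual structure sheaf $\cO^\vir$ is the Koszul complex of this section. It presents the derived scheme $\operatorname{Spec}\Sym\bigoplus_i(R\pi_*U_i)^\vee$, so what follows does not depend on the resolutions. The effective level, coupled to $Z$, is the line bundle
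\[
\cD=\langle U,Z\rangle^{-1}\otimes\bigotimes_{i=1}^n(\det R\pi_*U_i)^{-1}.
\]
The torus $\sT$ acts on all these objects by scaling $U_i$ with weight $e_i$.

For a convex family $S$, let $W_S\subset W$ be the locally closed locus where the set of nonzero components lies in $S$. It cuts out the maps that land generically in $\fX_S$.

\begin{Definition}\label{def-H}
For $D\in\deg A+L$ and $D^!\in\deg Z+L^!$, let $\cH_S^{D,D^!}(\fX;A,Z)$ be the part of weight $D^!-\deg Z$ of the cohomology with supports
\[
R\Gamma_{W_S}(W/B,\ \cO^\vir\otimes\cD).
\]
\end{Definition}

The characters of $\sT$ that are trivial on $\sK$ form the lattice $L^!$. So the sum over $D^!$ is the cohomology, with supports, of the stack of maps. If $\fX_S=X_\theta$, then $W_S$ is open, and we get the cohomology of the space of quasimaps from $\Sigma$ to $X_\theta$. The classes of these complexes in $K(B)$ are the $K$-theoretic quasimap invariants of $X_\theta$ with domain $\Sigma$, at the effective level.

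\begin{Theorem}\label{main-g}
Let \eqref{seq} be any exact sequence and $S$ any convex family. For all $A,Z,D,D^!$ as above, $\cH_S^{D,D^!}(\fX;A,Z)$ is a perfect complex on $B$, and
\begin{equation}\label{duality}
\cH_S^{D,D^!}(\fX;A,Z)^\vee\cong\cH_{S^!}^{D^!,D}(\fX^!;Z,A)\otimes\langle A,Z\rangle\otimes\lambda^n\,\big[\,|D|+|D^!|+n(1-g)\,\big].
\end{equation}
\end{Theorem}

\subsection{Special case: $\bP^{n-1}$}

Let $B$ be a point, $\Sigma=\bP^1$ and $\fX_S=\bP^{n-1}$, with $A$ trivial. Take $D=(r,\dots,r)$ with $r\geq0$, and $D^!=\deg Z=l\in\bN^n$. The quasimap space is $\bP^{n(r+1)-1}$, and $\cD=\omega\otimes\cO(-|l|)$. So $\cH_S$ is $\bigotimes_i\Sym^{l_i}\bC^{r+1}$, placed in degree $n(r+1)-1$.

By Example \ref{chamber}, the mirror complex is local cohomology along $\{\phi_1\cdots\phi_n=0\}$. The whole stack of maps has no cohomology in the relevant weight. So this local cohomology is the shifted cohomology of the complement, namely $\bigotimes_iH^{l_i}(\bP^{l_i},\omega(-r))$ in degree $|l|+1$. Both spaces have dimension $\prod_i\binom{r+l_i}{r}$, and the degrees agree with \eqref{duality}.

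\subsection{The Fourier transform of one coordinate}

For $m,l\in\bZ$, let $\cP=\langle\cL_m,\cL_l\rangle$ on $\Pic^m\times\Pic^l$. Let $\Psi$ be the integral functor with kernel $\cP$, in either direction. Translation by multiples of $c$ identifies both factors with the Jacobian $J=\Pic^0$. It identifies $\cP$ with the normalized Poincar\'e bundle, up to a line bundle from $B$ which is trivial if $m=0$. We use two theorems of Mukai \cite{Mu1}, in their relative form \cite{Mu2,La}:
\begin{enumerate}[(M1)]
\item $\Psi$ is an equivalence of bounded derived categories of coherent sheaves.
\item The pushforward of $\cP$ from $J\times\Pic^l$ to $J$ is $0_*\lambda^{-1}[-g]$, where $0$ is the zero section.
\end{enumerate}

Put $E_m=R\pi_*\cL_m$, a perfect complex of rank $m+1-g$. Let $\Sigma^{(m)}$ be the relative symmetric power, with universal divisor $\Delta$ and Abel--Jacobi map $\alpha:\Sigma^{(m)}\to\Pic^m$. Put $\cO(1)=\cO(\Delta)|_c$, so that $\cO(\Delta)=\alpha^*\cL_m\otimes\cO(1)$. Let
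\[
G_{m,l}=\alpha_*\cO(l).
\]
The canonical section of $\cO(\Delta)$ defines a map $\alpha^*E_m^\vee\to\cO(1)$, and hence a map $\Sym^lE_m^\vee\to G_{m,l}$. Denote its dual by
\[
f_{m,l}:G_{m,l}^\vee\longrightarrow\Sym^lE_m .
\]
Negative symmetric powers are empty or zero by convention.

Write $E_m=[E^0\to E^1]$ with $e=\rk E^0\geq2$. Let $W_m$ be the total space of $E^0$, let $W_m^\circ$ be the complement of the zero section, and let $\cK$ be the Koszul complex of the tautological section of $E^1$. Put $\cK'=\cK\otimes(\det E_m)^{-1}$.

\begin{Lemma}\label{local}
Take cohomology relative to $\Pic^m$, and write $R\Gamma_0$ for supports in the zero section. The weight $l$ part of the connecting map
\[
R\Gamma(W_m^\circ,\cK')[-1]\longrightarrow R\Gamma_0(W_m,\cK')
\]
is isomorphic to the arrow $f_{m,l}[g-1-m]$.
\end{Lemma}

\begin{proof}
Let $\omega=(\det E^0)^{-1}$ be the relative canonical bundle of $W_m$, and put $\cK^*=\cK^\vee\otimes\omega[e]$. The self-duality $\cK^\vee=\cK\otimes\det E^1[-\rk E^1]$ gives an equivariant isomorphism $\cK^*=\cK'[m+1-g]$.

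Multiplication, followed by the connecting map and the residue
\[
R\Gamma(W_m^\circ,\omega[e])[-1]\longrightarrow R\Gamma_0(W_m,\omega[e])\longrightarrow\cO,
\]
pairs $R\Gamma(W_m^\circ,\cK^*)[-1]$ with $R\Gamma(W_m^\circ,\cK)$. Multiplication followed by the residue pairs $R\Gamma_0(W_m,\cK^*)$ with $R\Gamma(W_m,\cK)$. Both pairings are perfect between opposite weights. Indeed, the terms of $\cK$ are pulled back from $\Pic^m$, so it suffices to check this for the structure sheaf. There it is the usual computation of the cohomology of a projective bundle.

The connecting map is linear over sections defined on all of $W_m$. So the connecting map for $\cK^*$ in weight $l$ is dual to the restriction $R\Gamma(W_m,\cK)\to R\Gamma(W_m^\circ,\cK)$ in weight $-l$.

The source of this restriction is $\Sym^lE_m^\vee$. In the bundle of lines $\bP(E^0)$, the zero scheme of $\cO(-1)\to E^1$ represents relative effective divisors, so it is $\Sigma^{(m)}$. If nonempty, it has codimension $g+e-1-m=\rk E^1$. The Koszul complex therefore resolves its structure sheaf. Hence the target of the restriction is $G_{m,l}$, and the map is evaluation on the canonical section. Its dual is $f_{m,l}$.
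\end{proof}

The next lemma is the main point. It shows that the Fourier transform exchanges the two terms of this arrow and also preserves the map between them.

\begin{Lemma}\label{fourier}
The arrows $\Psi(f_{m,l}^\vee)$ and $f_{l,m}$ on $\Pic^l$ are isomorphic.
\end{Lemma}

\begin{proof}
Let $\Delta'$ be the universal divisor over $\Sigma^{(l)}$. For a line bundle $M$ on any base change of $\Sigma$, take symmetric group invariants in the K\"unneth formula for $M^{\boxtimes l}$. This gives
\[
\Sym^lR\pi_*M\cong R\Gamma\big(\Sigma^{(l)},\Nm_{\Delta'}M\big),
\]
relative to the base. The isomorphism commutes with base change and sends the $l$-th power of a section to its norm. We have $\Nm_{\Delta'}\cL_m=\langle\cL_m,\cO(\Delta')\rangle=\cP\otimes\cO(m)$, and therefore
\[
\Sym^lE_m\cong\Psi(G_{l,m}),\qquad\Sym^mE_l\cong\Psi(G_{m,l}).
\]

Put $\Phi(F)=\Psi(F^\vee)$. For perfect complexes $F$ on $\Pic^m$ and $F'$ on $\Pic^l$, there are natural bijections
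\begin{equation}\label{adjoint}
\Hom(F,\Phi F')\cong H^0\big(\Pic^m\times\Pic^l,(F^\vee\boxtimes F'^\vee)\otimes\cP\big)\cong\Hom(F',\Phi F).
\end{equation}
They define an adjunction between two contravariant functors. Both are equivalences by (M1), so the unit $F'\to\Phi\Phi F'$ is an isomorphism. Under \eqref{adjoint}, an arrow $f:F\to\Phi F'$ corresponds to the composite of this unit with $\Phi(f)$. It is therefore enough to show that, for $F=G_{m,l}^\vee$ and $F'=G_{l,m}^\vee$, the arrows $f_{m,l}$ and $f_{l,m}$ correspond up to an invertible function on $B$.

For these $F$ and $F'$, the middle term of \eqref{adjoint} is
\[
H^0\big(\Sigma^{(m)}\times\Sigma^{(l)},\ \langle\cO(\Delta),\cO(\Delta')\rangle\big).
\]
It is zero if $m<0$ or $l<0$, so assume $m,l\geq0$. By its definition, $f_{m,l}$ is the $l$-th power of the canonical section, viewed in $H^0(\Sigma^{(m)},\Sym^lR\pi_*\cO(\Delta))$. It thus corresponds to the norm along $\Delta'$ of the canonical section of $\cO(\Delta)$, which is the resultant of the two divisors. Its pullback to $\Sigma^m\times\Sigma^l$, with coordinates $s_i$ and $s'_j$, has divisor $\sum_{i,j}\{s_i=s'_j\}$.

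By symmetry, the section corresponding to $f_{l,m}$ has the same divisor. The two sections differ by an invertible function on $\Sigma^{(m)}\times\Sigma^{(l)}$. This space is smooth and proper over $B$ with connected fibres, so the function comes from $B$.
\end{proof}

\subsection{Proof of Theorem \ref{main-g}}

We first assemble the coordinates. Let $f_i:X_i^1\to X_i^0$, for $1\leq i\leq n$, be maps of complexes on smooth $B$-schemes, represented by chain maps of bounded flat complexes. As a graded sheaf,
\[
\Cone(f_1)\boxtimes\dots\boxtimes\Cone(f_n)=\bigoplus_{I\subset[n]}X^I[\,|I|\,],
\]
where $X^I$ is the external product of the $X_i^1$ for $i\in I$ and the $X_i^0$ for $i\notin I$. The differential sends the summand $I$ to summands indexed by subsets of $I$. For convex $S$, the summands with $I\in S$ therefore form a subquotient complex, which we call $\Tot_S(f_i)$.

A homotopy commutative square induces a triangular map of cones. Hence $\Tot_S(f_i)$ depends, up to quasi-isomorphism, only on the isomorphism classes of the arrows $f_i$ in the derived category. The construction commutes with pullbacks and tensor products on each factor. By the K\"unneth formula for \v Cech complexes, it also commutes with pushforwards on each factor. For perfect complexes, the identity $\Cone(f)^\vee=\Cone(f^\vee)[-1]$ gives
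\begin{equation}\label{tot-dual}
\Tot_S(f_i)^\vee\cong\Tot_{S^!}(f_i^\vee)[-n].
\end{equation}

Put $\Pic^D=\prod_i\Pic^{D_i}$, with universal tuple $\cL$. Consider the perfect complexes
\[
\cT=\Tot_S(f_{D_i,D_i^!})\ \text{ on }\Pic^D,\qquad\cT^!=\Tot_{S^!}(f_{D_i^!,D_i})\ \text{ on }\Pic^{D^!}.
\]
Let $\Psi$ now denote the transform in all $n$ factors. Lemma \ref{fourier} and \eqref{tot-dual} give
\begin{equation}\label{T}
\cT^!\cong\Psi(\cT^\vee)[n].
\end{equation}

\begin{Lemma}\label{formula}
Suppose that $A$ is trivialized along $c$, and embed $Y$ in $\Pic^D$ by $P\mapsto U$. Then
\[
\cH_S^{D,D^!}(\fX;A,Z)\cong R\Gamma\big(Y/B,\ \cT|_Y\otimes\langle U,Z\rangle^{-1}\big)\,[\,n(g-1)-|D|\,].
\]
\end{Lemma}

\begin{proof}
We have $U=\cL|_Y$, so we may take $W$ to be the restriction of $\prod_iW_{D_i}$ to $Y$. On $W_{D_i}$, let $X_i^0$ be the local cohomology complex of $\cK'$ along the zero section. Let $X_i^1[1]$ be the direct image of $\cK'|_{W_{D_i}^\circ}$. The connecting map $\partial_i:X_i^1\to X_i^0$ has cone $\cK'$. These complexes are computed by \v Cech complexes in the fibre coordinates, so their formation commutes with restriction to $Y$.

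We claim that $\Tot_S(\partial_i)$ is the local cohomology complex of $\cK'\boxtimes\dots\boxtimes\cK'$ along $W_S$. The cohomology of $X^I$ is supported on the closed set where the support is contained in $I$. Also, $X^I$ is a direct image from the open set where the support contains $I$. Suppose first that $S$ is closed under subsets. Then $\Tot_S(\partial_i)$ is a subcomplex with cohomology supported on $W_S$. The quotient is an iterated extension of direct images from the complement of $W_S$. These two properties characterize local cohomology along $W_S$, together with its map to the whole complex. For $S=S_1\setminus S_2$, both sides of the claim are the cone of the canonical map from the complex for $S_2$ to the complex for $S_1$.

Now push forward to $Y$. Since $\langle U,Z\rangle^{-1}$ has weight $-\deg Z$, we need the part of weight $D^!$. By Lemma \ref{local}, it is $\cT|_Y[\sum_i(g-1-D_i)]$.
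\end{proof}

\begin{proof}[Proof of Theorem \ref{main-g}]
Write $\cH$ and $\cH^!$ for the complexes of $\fX$ and $\fX^!$ in \eqref{duality}. Suppose that $A_i$ is tensored with a line bundle $Q$ from $B$. Then $\cH$ is tensored with $Q^{D_i^!-\deg Z_i}$, the complex $\cH^!$ with $Q^{-D_i^!}$, and $\langle A,Z\rangle$ with $Q^{\deg Z_i}$. So \eqref{duality} is unaffected, and the same holds for $Z_i$. We may therefore assume that $A$ and $Z$ are trivialized along $c$.

The scheme $Y$ is smooth and proper over $B$, of relative dimension $gk$, with relative canonical bundle $\lambda^k$. By Lemma \ref{formula}, $\cH$ is perfect, and Serre duality gives
\begin{equation}\label{left}
\cH^\vee\cong\mathcal G\otimes\lambda^k\,[\,gk+|D|+n(1-g)\,],\qquad\mathcal G=R\Gamma\big(Y/B,\ \cT^\vee|_Y\otimes\langle U,Z\rangle\big).
\end{equation}

On the mirror side, $Y^!$ parametrizes $d$-tuples $P^!$, and $U^!=Z\otimes\beta^TP^!$. Lemma \ref{formula} for $\fX^!$, equation \eqref{T} and base change give
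\[
\cH^!\cong R\Gamma\big(\Pic^D\times Y^!/B,\ \cT^\vee\otimes\langle\cL\otimes A^{-1},U^!\rangle\big)\,[\,ng-|D^!|\,].
\]
The kernel factors as
\[
\langle\cL\otimes A^{-1},U^!\rangle=\langle\cL,Z\rangle\otimes\langle A,Z\rangle^{-1}\otimes\langle\beta(\cL\otimes A^{-1}),P^!\rangle .
\]
Since $D-\deg A\in\ker\beta$, the tuple $\beta(\cL\otimes A^{-1})$ has degree zero and defines a map $\Pic^D\to J^d$. The sequence \eqref{seq} splits, so this map is isomorphic to the projection $Y\times J^d\to J^d$, and its fibre over zero is $Y$. By (M2) and flat base change, the pushforward of the last factor along $Y^!$ is $\cO_Y\otimes\lambda^{-d}[-gd]$. Hence
\begin{equation}\label{right}
\cH^!\cong\mathcal G\otimes\langle A,Z\rangle^{-1}\otimes\lambda^{-d}\,[\,gk-|D^!|\,].
\end{equation}
Comparing \eqref{left} with \eqref{right} proves \eqref{duality}.
\end{proof}

\begin{Remark}\label{descendents}
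Let $s$ be a section of $\pi$ and let $r\in\bZ$. Replacing $Z_i$ by $Z_i(-rs)$ multiplies $\cD$ by $U_i^r|_s$. So Theorem \ref{main-g} includes all monomial descendent insertions at marked points. Their mirrors are modifications of the twisting bundles at the same points.
\end{Remark}

\begin{Remark}\label{levels}
To obtain any other level structure of \cite{RZ}, replace $\langle U,Z\rangle^{-1}$ in $\cD$ by an arbitrary line bundle $\cN$ on the stack of $\sK$-bundles. Let $\kappa\in\bZ^k$ be its $\sK$-weight over $Y$. The cohomology with supports in $W_S$ is then the sum, over all $D^!$ with $\iota^TD^!=-\kappa$, of
\[
R\Gamma\big(Y/B,\ \cH_S^{D,D^!}(\bC^n;U,\cO)\otimes\cN\big),
\]
where the inner complex is formed over the base $Y$. Apply Theorem \ref{main-g} to $\bC^n$, and then Serre duality on $Y$. The dual of this complex is
\[
R\Gamma\big(Y/B,\ \cH_{S^!}^{D^!,D}([\bC^n/(\bC^*)^n];\cO,U)\otimes\cN^{-1}\big)\otimes\lambda^{n+k}\,[\,|D|+|D^!|+n(1-g)+gk\,].
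\]
So at every level, $\fX$ has a mirror with target $[\bC^n/(\bC^*)^n]\times B\sK$ and a mixed level coupling the two factors.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AHKT} M.~Aganagic, K.~Hori, A.~Karch, and D.~Tong. Mirror symmetry in $2+1$ and $1+1$ dimensions. \emph{J. High Energy Phys.}, (7):022, 2001.

\bibitem{Ao} K.~Aomoto. $q$-analogue of de Rham cohomology associated with Jackson integrals, I and II. \emph{Proc. Japan Acad. Ser. A}, 66, nos.~7 and 8, 1990.

\bibitem{BCDN} A.~Ballin, T.~Creutzig, T.~Dimofte, and W.~Niu. 3d mirror symmetry of braided tensor categories. arXiv:2304.11001.

\bibitem{BF} M.~Bullimore and A.~Ferrari. Twisted Hilbert spaces of 3d supersymmetric gauge theories. arXiv:1802.10120.

\bibitem{CE} J.~Canny and I.~Emiris. A subdivision-based algorithm for the sparse resultant. \emph{J. ACM}, 47:417--451, 2000.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine, and B.~Kim. Orbifold quasimap theory. \emph{Math. Ann.}, 363:777--816, 2015.

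\bibitem{De} P.~Deligne. La formule de dualit\'e globale. SGA 4, Expos\'e XVIII, \emph{Lecture Notes in Math.} 305, Springer, 1973.

\bibitem{DT} N.~Dorey and D.~Tong. Mirror symmetry and toric geometry in three dimensional gauge theories. \emph{J. High Energy Phys.}, (5):018, 2000.

\bibitem{HS} B.~Huber and B.~Sturmfels. A polyhedral method for solving sparse polynomial systems. \emph{Math. Comp.}, 64:1541--1555, 1995.

\bibitem{IS} K.~Intriligator and N.~Seiberg. Aspects of 3d $\cN=2$ Chern--Simons-matter theories. arXiv:1305.1633.

\bibitem{KS} A.~Kapustin and M.~Strassler. On mirror symmetry in three dimensional abelian gauge theories. \emph{J. High Energy Phys.}, (4):021, 1999.

\bibitem{La} G.~Laumon. Transformation de Fourier g\'en\'eralis\'ee. arXiv:alg-geom/9603004.

\bibitem{Mu1} S.~Mukai. Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves. \emph{Nagoya Math. J.}, 81:153--175, 1981.

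\bibitem{Mu2} S.~Mukai. Fourier functor and its application to the moduli of bundles on an abelian variety. In \emph{Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. 10, 515--550, 1987.

\bibitem{PS} P.~Pedersen and B.~Sturmfels. Mixed monomial bases. In \emph{Algorithms in algebraic geometry and applications}, Progr. Math. 143, Birkh\"auser, 1996.

\bibitem{RWZ} Y.~Ruan, Y.~Wen, and Z.~Zhou. Quantum $K$-theory of toric varieties, level structures, and 3d mirror symmetry. arXiv:2011.07519.

\bibitem{RZ} Y.~Ruan and M.~Zhang. The level structure in quantum $K$-theory and mock theta functions. arXiv:1804.06552.

\bibitem{Sa} C.~Sabbah. Syst\`emes holonomes d'\'equations aux $q$-diff\'erences. In \emph{$D$-modules and microlocal geometry}, de Gruyter, 1993.

\bibitem{SZ} A.~Smirnov and Z.~Zhou. 3d mirror symmetry and quantum $K$-theory of hypertoric varieties. arXiv:2006.00118.

\bibitem{Zh} M.~Zhang. Quantum $K$-theory of toric stacks. Preprint.

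\end{thebibliography}
\end{document}
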